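\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The size of the covered set]{On the size of the set covered in a $\mu$-Dvoretzky random covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff measure, for every gauge function, of the part of an analytic set that is covered infinitely often by independent random open subsets of the torus. Nothing is assumed about the shapes or the laws of these sets. For balls of radii $n^{-\alpha}$ whose centers follow an arbitrary probability measure, we obtain a min--max formula for the Hausdorff dimension. It replaces the formula conjectured by Ekstr\"om and Persson, which is known to fail in general. Our formula also holds when the centers form an orbit of a rapidly mixing dynamical system.
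\end{abstract}
\maketitle

\section{Main Statement}

Give the torus $\T^d=\mathbb{R}^d/\mathbb{Z}^d$ the supremum distance, and write $B(x,r)$ for its open balls. Fix a Borel probability measure $\mu$ on $\T^d$ and positive radii $r_1\ge r_2\ge\cdots$ tending to $0$. Draw centers $\xi_1,\xi_2,\dots$ independently with law $\mu$, and consider
\begin{equation}\label{eq:E}
E=\limsup_{n\to\infty}B(\xi_n,r_n).
\end{equation}
This is the \emph{$\mu$-Dvoretzky covering} of Fan and Karagulyan \cite{FK}. For a given set $F$ there are two basic questions. Is $F$ almost surely contained in $E$? If not, how large is the covered part $F\cap E$?

\medskip

The first question goes back to Dvoretzky \cite{Dv}. On the circle it was answered by Shepp \cite{Sh} and Kahane \cite{Ka} for Lebesgue measure, by Fan and Karagulyan \cite{FK} for sufficiently regular densities, and by Anttila and Myllyoja \cite{AM} for every $\mu$. Zhou \cite{Zh} gave a criterion for covering $\T^d$ with uniform centers. The present paper adds nothing to that question. It answers the second one.

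For Lebesgue measure on the circle and $r_n=n^{-\alpha}$ with $\alpha>1$, Fan and Wu \cite{FW} proved that $\dim_HE=1/\alpha$. Durand \cite{Du} found the Hausdorff measures of $E$ for all radii. Sets other than balls were treated in \cite{JJKLS,Pe,FJJS}, for laws that are not purely singular. Seuret \cite{Se} computed the dimension for Gibbs measures. For arbitrary $\mu$ and $r_n=n^{-\alpha}$, Ekstr\"om and Persson \cite{EP} conjectured that $\dim_HE$ equals
\begin{equation}\label{eq:EP}
\sup_{s\ge0}\Big(\dim_H\{x:\underline{\dim}_{\rm loc}\,\mu(x)\le s\}-(s-1/\alpha)_+\Big),
\end{equation}
where $\underline{\dim}_{\rm loc}$ is the lower local dimension. This is true when $1/\alpha$ does not exceed the upper Hausdorff dimension of $\mu$ \cite{JJMS}. J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} then showed that in general \eqref{eq:EP} is only a lower bound. To our knowledge no formula valid for all $\mu$ was known, even for these radii. Likewise, for uniform centers and a general set $F$, the dimension of $F\cap E$ was only known to lie between bounds involving $\dim_HF$ and $\dim_PF$ \cite{LSX,BD,JJKLSX}.

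\medskip

Our first result concerns a more general model. A \emph{random open set} is a map $U$ from a probability space to the open subsets of $\T^d$ such that $\{K\subset U\}$ is an event for every compact $K$. A \emph{gauge} is a non-decreasing function $h$ on $[0,1]$, positive on $(0,1]$, with $h(0)=h(0+)=0$. We write $\HH^h$ for the Hausdorff measure, and
$$
\HH^h_\infty(A)=\inf\Big\{\sum_i h(\diam D_i):A\subset\bigcup_iD_i\Big\}
$$
for the Hausdorff content. When $h(r)=r^t$ we replace $h$ by $t$ in all notation. We set $\dim_H\emptyset=0$.

\begin{defi}
Let $(U_n)_{n\ge1}$ be random open sets. A deterministic set $S\subset\T^d$ is \emph{$h$-summable} if
$$
\sum_{n=1}^\infty\EE\,\HH^h_\infty(S\cap U_n)<\infty .
$$
The family of countable unions of $h$-summable sets is denoted by $\mathcal S_h$.
\end{defi}

Here $\EE$ is read as an upper expectation. We shall see that the integrand is within a factor $5^d$ of a measurable function. Every $\HH^h$-null set is $h$-summable. An $h$-summable set almost surely meets $\limsup U_n$ in an $\HH^h$-null set, by the Borel--Cantelli argument. The next theorem says that this is the only obstruction.

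\begin{thm}\label{thm1}
Let $(U_n)_{n\ge1}$ be independent random open subsets of $\T^d$, and let $E=\limsup U_n$. For every gauge $h$ and every analytic set $F\subset\T^d$, almost surely
\begin{equation}\label{eq:main}
\HH^h(F\cap E)=\min_{S\in\mathcal S_h}\HH^h(F\setminus S).
\end{equation}
Thus $\HH^h(F\cap E)$ is almost surely zero if $F\in\mathcal S_h$, and almost surely positive otherwise. In particular, almost surely
$$
\dim_H(F\cap E)=\inf\{t>0:F\in\mathcal S_t\}.
$$
\end{thm}

The closest earlier result is the description in \cite{JMS} of the analytic sets that are hit by a limsup of random open sets. Hitting criteria of a related kind go back to \cite{KPX}.

For centers with a density, the criterion becomes a single series. The following corollary contains the Hausdorff measure theorem of \cite{Du}, and the dimension formula of \cite{FJJS} for open sets.

\begin{cor}\label{cor1}
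Let the $\xi_n$ be i.i.d., with a law whose absolutely continuous part has density $f$. Let $U_n=\xi_n+A_n$, where the $A_n$ are open and $\sup_{y\in A_n}\dist(y,0)\to0$. Let $V$ be an open set on which $f>0$ almost everywhere. Then almost surely $\HH^h(V\cap E)=0$ if $\sum_n\HH^h_\infty(A_n)<\infty$, and $\HH^h(V\cap E)=\HH^h(V)$ otherwise.
\end{cor}

We return to the balls in \eqref{eq:E}, with $\mu$ arbitrary. Put
$$
N_j=\#\{n:r_n>2^{-j}\},\qquad p_j(x)=\min\big\{1,\ N_j\,\mu(B(x,2^{-j}))\big\}.
$$
Up to a constant factor, $p_j(x)$ is the probability that one of $\xi_1,\dots,\xi_{N_j}$ falls in $B(x,2^{-j})$.

\begin{defi}\label{def:tau}
Let $\nu$ be a Borel probability measure on $\T^d$. The \emph{covering exponent} $\tau_\nu(x)$ is the supremum of the numbers $t>0$ such that, for infinitely many $j$,
\begin{equation}\label{eq:tau}
p_j(x)>0\quad\text{and}\quad \nu(B(x,2^{-k}))\le p_j(x)\,2^{-kt}\ \text{ for all }k\ge j.
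\end{equation}
If there is no such $t$, we put $\tau_\nu(x)=0$.
\end{defi}

If $\nu$ is moved onto the cells of size $2^{-j}$ that receive a center, its density there is about $1/p_j$. Condition \eqref{eq:tau} says that the new measure is still $t$-dimensional at all finer scales.

We need one condition on the radii:
\begin{equation}\label{eq:R}
\log(N_{j+1}/N_j)=o(j).
\end{equation}
It holds whenever $\limsup r_{2n}/r_n<1$, and so for $r_n=cn^{-\alpha}$.

\begin{thm}\label{thm2}
Let $\mu$ be any Borel probability measure on $\T^d$, assume \eqref{eq:R}, and let $E$ be given by \eqref{eq:E}. For every non-empty analytic set $F\subset\T^d$, almost surely
\begin{equation}\label{eq:minmax}
\dim_H(F\cap E)=\sup_{\supp\nu\subset F}\ \essinf_\nu\tau_\nu=\inf_\nu\ \sup_{x\in F}\tau_\nu(x),
\end{equation}
where $\nu$ ranges over Borel probability measures on $\T^d$.
\end{thm}

With $F=\T^d$ and $r_n=n^{-\alpha}$, this is the value that replaces \eqref{eq:EP}. Each test measure gives a bound on the dimension, and both families of bounds are sharp. When one measure serves on both sides, the answer is in closed form.

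\begin{cor}\label{cor2}
Let $r_n=n^{-\alpha}$. Let $F$ be a compact set carrying a probability measure $\nu$ such that, uniformly for $x\in F$,
$$
\nu(B(x,2^{-k}))=2^{-a_k+o(k)},\qquad \mu(B(x,2^{-k}))=2^{-b_k+o(k)}.
$$
Then almost surely
$$
\dim_H(F\cap E)=\Big(\limsup_{j\to\infty}\ \inf_{k\ge j}\frac{a_k-(b_j-j/\alpha)_+}{k}\Big)_+ .
$$
\end{cor}

Section \ref{sec:example} contains an example in which this dimension is a non-linear algebraic function of $1/\alpha$ and exceeds \eqref{eq:EP}.

For polynomial radii, independence of the centers is not needed. Write $\|f\|_L$ for the sum of the supremum norm and the Lipschitz constant of $f$.

\begin{thm}\label{thm3}
Let $r_n=n^{-\alpha}$ with $\alpha>0$, and let each $\xi_n$ have law $\mu$. Suppose that for every $A>0$ there is $C_A$ such that
\begin{equation}\label{eq:mix}
|\Cov(f(\xi_n),g(\xi_m))|\le C_A|n-m|^{-A}\|f\|_L\|g\|_L
\end{equation}
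for all $n\ne m$ and all Lipschitz functions $f,g$. Then \eqref{eq:minmax} holds almost surely.
\end{thm}

This applies to the orbit $\xi_n=T^nx$ of a $\mu$-typical point, for any invariant measure with superpolynomial decay of correlations. Such dynamical coverings were studied for Gibbs measures of expanding Markov maps in \cite{FST,LS}.

\medskip

Section 2 collects properties of net contents. Section 3 contains two basic results. The second of them is the heart of the paper, and it is a variant of the increment argument used for submodular functions in \cite{CCPV}. Section 4 proves Theorem \ref{thm1} by Choquet's capacitability argument, in the spirit of the large intersection classes of \cite{Fa}. Sections 5 and 6 give sufficient and necessary conditions for $F\cap E$ to have large dimension. The remaining statements are proved in Section 7.

\section{Net content}

Let $\Sigma=(\{0,1\}^d)^{\N}$, and let $\pi:\Sigma\to\T^d$ be the continuous surjection given by binary expansions. A cylinder $Q$ of generation $j$ is mapped onto a closed dyadic cube of side $2^{-j}$. We put $h(Q)=h(2^{-j})$. For $A\subset\Sigma$ define
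$$
\gamma(A)=\inf\Big\{\sum_ih(Q_i):A\subset\bigcup_iQ_i\Big\},\qquad
\MM(A)=\lim_{j\to\infty}\sum_{Q}\gamma(A\cap Q),
$$
where the $Q_i$ are cylinders and the last sum runs over the cylinders of generation $j$. The content $\gamma$ is countably subadditive and bounded by $h(1)$. The net measure $\MM$ is a metric outer measure, so Borel sets are $\MM$-measurable. Since $h$ is non-decreasing,
\begin{equation}\label{eq:rec}
\gamma(A\cap Q)=\min\Big\{h(Q),\sum_{Q'\text{ child of }Q}\gamma(A\cap Q')\Big\}.
\end{equation}

A subset of $\T^d$ with diameter in $[2^{-j},2^{-j+1})$ meets at most $5^d$ closed dyadic cubes of side $2^{-j}$. Hence, for $A\subset\T^d$ and $B\subset\Sigma$,
\begin{equation}\label{eq:comp}
\begin{gathered}
\HH^h_\infty(\pi B)\le\gamma(B),\qquad \gamma(\pi^{-1}A)\le5^d\HH^h_\infty(A),\\
\HH^h(A)\le\MM(\pi^{-1}A)\le5^d\HH^h(A).
\end{gathered}
\end{equation}

Let $G\subset\Sigma$ and $0<\eta<1$. Call a cylinder $Q$ \emph{heavy} for $G$ if $\gamma(G\cap Q)>(1-\eta)h(Q)$, and let $G^\eta$ be the union of the heavy cylinders. The set $G^\eta$ increases with $G$.

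\begin{lem}\label{lem:heavy}
{\rm(1)} The maximal heavy cylinders satisfy $\sum h(Q)\le\gamma(G)/(1-\eta)$. In particular $\gamma(G^\eta)\le\gamma(G)/(1-\eta)$.

{\rm(2)} For every $A\subset\Sigma$,
$$
\gamma(G\cup A)\ge\gamma(G)+\eta\,\gamma(A\setminus G^\eta).
$$

{\rm(3)} If arbitrary sets $G_k$ increase to $G$, then $\gamma(G_k)\to\gamma(G)$.
\end{lem}

\begin{proof}
(1) Take finitely many maximal heavy cylinders $Q_1,\dots,Q_m$. A cylinder $Q$ strictly containing one of them is not heavy, so $\gamma(G\cap Q)<h(Q)$. By \eqref{eq:rec}, $\gamma(G\cap Q)$ is then the sum of the values over the children of $Q$. Descending from $\Sigma$, we get
$$
\gamma(G)\ge\sum_i\gamma(G\cap Q_i)\ge(1-\eta)\sum_ih(Q_i).
$$

(2) Let cylinders $Q_i$ cover $G\cup A$. We always have $h(Q_i)\ge\gamma(G\cap Q_i)$. If $Q_i$ is not heavy, then $h(Q_i)\ge\gamma(G\cap Q_i)+\eta h(Q_i)$. The $Q_i$ that are not heavy cover $A\setminus G^\eta$. Summing over $i$ gives the inequality.

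(3) This is the classical increasing sets lemma, and it follows quickly from (1) and (2). Let $W=\bigcup_kG_k^\eta$. Applying (2) to $G_k$ with $A=G_k$ gives $\gamma(G_k\setminus W)=0$, so $\gamma(G)\le\gamma(W)$. Consider the maximal cylinders among those that are heavy for some $G_k$. Any finitely many of them are maximal heavy cylinders for $G_k$ when $k$ is large. By (1), $\gamma(W)\le\sup_k\gamma(G_k)/(1-\eta)$. Let $\eta\to0$.
\end{proof}

An open set $U\subset\Sigma$ is the increasing union of the clopen sets $U^{(j)}$ formed by the cylinders of generation $j$ that it contains. So part (3) has the following consequence. For any fixed set $A$ and random open sets $U,U'$, the functions $\gamma(A\cap U)$ and $\gamma(A\cap(U\cup U'))$ are measurable, being limits of simple functions.

We shall also use Frostman's lemma in the following form (see \cite[Chapter II]{Ca}). If $A\subset\T^d$ is analytic, there is a measure $m$ with compact support in $A$ such that
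\begin{equation}\label{eq:frost}
m(A)\ge c_d\,\HH^h_\infty(A),\qquad m(D)\le h(\diam D)\ \text{ for all Borel sets }D,
\end{equation}
where $c_d>0$ depends only on $d$.

\section{Two basic results}

In this section and in Proposition \ref{prop:choquet} we work in $\Sigma$, and we write $U_n$ and $E$ for their preimages under $\pi$. Call $S\subset\Sigma$ \emph{summable} if $\sum_n\EE\,\gamma(S\cap U_n)<\infty$. Let $\II$ be the family of countable unions of summable sets.

\subsection{The first moment bound}

\begin{lem}\label{lem:BC}
If $S\in\II$, then $\gamma(S\cap E)=0$ almost surely. Independence is not needed here.
\end{lem}

\begin{proof}
We may assume that $S$ is summable. Then $\sum_n\gamma(S\cap U_n)<\infty$ almost surely, and $\gamma(S\cap E)\le\sum_{n\ge N}\gamma(S\cap U_n)$ for every $N$.
\end{proof}

\subsection{No loss of reduced content}
Define the \emph{reduced content} of $A\subset\Sigma$ by
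$$
\hat\gamma(A)=\inf_{S\in\II}\gamma(A\setminus S).
$$
Since $\II$ is closed under countable unions, the infimum is attained. Moreover, one set $S$ attains it for any given countable family of sets $A$. Together with Lemma \ref{lem:heavy}(3), this shows that
\begin{equation}\label{eq:cont}
A_k\uparrow A\quad\Longrightarrow\quad\hat\gamma(A_k)\to\hat\gamma(A).
\end{equation}

\begin{prop}\label{prop:key}
Assume that the $U_n$ are independent. Fix any set $A\subset\Sigma$ and any $N\ge1$. Then almost surely
$$
\sup\Big\{\hat\gamma(A\cap V):V\text{ clopen},\ V\subset\bigcup_{n\ge N}U_n\Big\}=\hat\gamma(A).
$$
\end{prop}

\begin{proof}
There are countably many clopen sets. So we can choose $S\in\II$ such that $K=A\setminus S$ satisfies
\begin{equation}\label{eq:K}
\gamma(K\cap V)=\hat\gamma(A\cap V)\quad\text{for every clopen }V.
\end{equation}
Put $G_n=U_N\cup\dots\cup U_n$, with $G_{N-1}=\emptyset$, and $G_\infty=\bigcup_{n\ge N}U_n$. Let $(U_n')$ be an independent copy of $(U_n)$, with expectation $\EE'$. For $n\ge N$ define
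$$
\psi_n(\omega)=\EE'\Big[\gamma\big(K\cap(G_{n-1}(\omega)\cup U'_n)\big)-\gamma\big(K\cap G_{n-1}(\omega)\big)\Big]\ge0 .
$$
Since $U_n$ is independent of $G_{n-1}$,
$$
\EE\,\psi_n=\EE\,\gamma(K\cap G_n)-\EE\,\gamma(K\cap G_{n-1}).
$$
The sum of these terms telescopes and is at most $h(1)$. Therefore $\sum_n\psi_n(\omega)<\infty$ for almost every $\omega$.

Fix such an $\omega$ and $0<\eta<1$. Let $W=(K\cap G_\infty(\omega))^\eta$, which is now a fixed set. It contains $(K\cap G_{n-1}(\omega))^\eta$ for every $n$. By Lemma \ref{lem:heavy}(2),
$$
\psi_n(\omega)\ge\eta\,\EE'\,\gamma\big((K\setminus W)\cap U'_n\big).
$$
Hence $K\setminus W$ is summable. Removing it from $K$ and using Lemma \ref{lem:heavy}(1), we get
$$
\hat\gamma(A)\le\gamma(K\cap W)\le\gamma(W)\le\frac{\gamma(K\cap G_\infty(\omega))}{1-\eta}.
$$
As $\eta$ is arbitrary, $\gamma(K\cap G_\infty(\omega))\ge\hat\gamma(A)$. Finally, exhaust $G_\infty(\omega)$ by clopen sets and apply Lemma \ref{lem:heavy}(3) and \eqref{eq:K}.
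\end{proof}

\section{Passing to the limsup set: Proof of Theorem \ref{thm1}}

\subsection{Compact subsets of the covered set}

\begin{prop}\label{prop:choquet}
Assume that the $U_n$ are independent, and let $A\subset\Sigma$ be analytic. Then almost surely $\gamma(A\cap E)\ge\hat\gamma(A)$.
\end{prop}

\begin{proof}
We may assume $A\ne\emptyset$ and write $A=\varphi(\N^\N)$ with $\varphi$ continuous. Put
$$
A(m_1,\dots,m_k)=\varphi\big(\{\sigma\in\N^\N:\sigma_i\le m_i\text{ for }i\le k\}\big).
$$
As $m_k\to\infty$, this set increases to $A(m_1,\dots,m_{k-1})$, which is $A$ when $k=1$. For every infinite sequence $(m_k)$,
\begin{equation}\label{eq:souslin}
\bigcap_k\overline{A(m_1,\dots,m_k)}\subset A.
\end{equation}
Indeed, a point of the left side is a limit of points $\varphi(\sigma^k)$ with $\sigma^k_i\le m_i$ for $i\le k$, and $(\sigma^k)$ has a subsequence converging in $\N^\N$.

Almost surely, the conclusion of Proposition \ref{prop:key} holds simultaneously for all $N$ and for the countably many sets $A(m_1,\dots,m_k)\cap V$ with $V$ clopen. Fix such an outcome and $\lambda<\hat\gamma(A)$. Starting from $V_0=\Sigma$, we choose integers $m_k$ and clopen sets $V_k$ with
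$$
V_k\subset V_{k-1}\cap\bigcup_{n\ge k}U_n,\qquad\hat\gamma\big(A(m_1,\dots,m_k)\cap V_k\big)>\lambda .
$$
At step $k$, first use \eqref{eq:cont} to find $m_k$ with $\hat\gamma(A(m_1,\dots,m_k)\cap V_{k-1})>\lambda$. Then Proposition \ref{prop:key}, applied to this set with $N=k$, provides $V_k$.

The compact sets $C_k=\overline{A(m_1,\dots,m_k)}\cap V_k$ decrease, and $\gamma(C_k)>\lambda$. By \eqref{eq:souslin}, their intersection $C$ lies in $A\cap E$. Cylinders are open, so any cover of $C$ by cylinders also covers some $C_k$. Hence $\gamma(C)\ge\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{eq:comp}, the preimage under $\pi$ of a set in $\mathcal S_h$ belongs to $\II$. The image of a set in $\II$ belongs to $\mathcal S_h$, because $\pi(S)\cap U_n=\pi(S\cap\pi^{-1}U_n)$. Thus Lemma \ref{lem:BC} gives, for each $S\in\mathcal S_h$,
\begin{equation}\label{eq:easy}
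\HH^h(S\cap E)=0,\qquad\HH^h(F\cap E)\le\HH^h(F\setminus S)\qquad\text{almost surely.}
\end{equation}
It remains to find one $S\in\mathcal S_h$ for which the last inequality is almost surely an equality.

Let $F'=\pi^{-1}F$ and $E'=\pi^{-1}E$. Choose $S'\in\II$ attaining $\hat\gamma(F'\cap Q)$ for every cylinder $Q$, and put $S=\pi(S')$. The larger set $\pi^{-1}S\in\II$ attains these infima too. So, with $K=F\setminus S$ and $K'=\pi^{-1}K$, we have $\gamma(K'\cap Q)=\hat\gamma(F'\cap Q)$ for all $Q$. By Lemma \ref{lem:BC} and Proposition \ref{prop:choquet}, almost surely, for all $Q$,
$$
\gamma(K'\cap E'\cap Q)=\gamma(F'\cap E'\cap Q)\ge\hat\gamma(F'\cap Q)=\gamma(K'\cap Q).
$$
Summing over the cylinders of each generation gives $\MM(K'\cap E')=\MM(K')$.

If $\HH^h(K)=\infty$, then $\HH^h(K\cap E)=\infty$ by \eqref{eq:comp}. If $\HH^h(K)<\infty$, then $\MM(K')<\infty$. Since $E'$ is a Borel set, it follows that $\MM(K'\setminus E')=0$, and so $\HH^h(K\setminus E)=0$. In both cases $\HH^h(F\cap E)\ge\HH^h(F\setminus S)$. This proves \eqref{eq:main}.

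The family $\mathcal S_h$ contains the null sets and is closed under taking subsets and countable unions. So the minimum in \eqref{eq:main} vanishes exactly when $F\in\mathcal S_h$. The dimension formula follows by applying this to $h(r)=r^t$ for countably many values of $t$. \qed

\section{Sufficient conditions for $\dim_H(F\cap E)\ge t$}

In this section and the next, $U_n=B(\xi_n,r_n)$ and every $\xi_n$ has law $\mu$. The letters $c$ and $C$ denote positive constants that do not depend on the indices $j,k,n,J$. We write $\DD_k$ for the partition of $\T^d$ into half-open dyadic cubes of side $2^{-k}$.

Given $\nu$ and $s>0$, let $A_j$ be the Borel set where \eqref{eq:tau} holds with exponent $s$. A point with $\tau_\nu(x)>s$ lies in infinitely many $A_j$. The function $\tau_\nu$ is Borel, and
\begin{equation}\label{eq:mono}
\nu'\le C\nu\quad\Longrightarrow\quad\tau_{\nu'}\ge\tau_\nu .
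\end{equation}

\begin{lem}\label{lem:lambda}
Let $\lambda_j$ be the measure with density $1_{A_j}/p_j$ with respect to $\nu$. If $k\ge j$ and $D$ is a Borel set with $\diam D<2^{-k}$, then $\lambda_j(D)\le2^{-ks}$.
\end{lem}

\begin{proof}
For every $x\in D\cap A_j$ we have $\nu(D)\le\nu(B(x,2^{-k}))\le p_j(x)2^{-ks}$. So $\nu(D)/p_j\le2^{-ks}$ on $D\cap A_j$, and the claim follows by integration.
\end{proof}

\subsection{Independent centers}

\begin{prop}\label{prop:low}
Let the $\xi_n$ be independent and let $F$ be analytic. If $\supp\nu\subset F$, then almost surely $\dim_H(F\cap E)\ge\essinf_\nu\tau_\nu$.
\end{prop}

\begin{proof}
Let $0<t<s<\essinf_\nu\tau_\nu$. By Theorem \ref{thm1}, it suffices to show that no set $S$ of positive outer measure $\nu^*(S)$ is $t$-summable. Given such a set, let $\sigma(B)=\nu^*(S\cap B)$. This is a non-zero Borel measure with $\sigma\le\nu$.

Fix $j$ and $n\le N_j$. Let $m$ be the measure with density $1_{A_j\cap B(\xi_n,2^{-j})}/p_j$ with respect to $\sigma$. It gives full mass to every Borel set containing $S\cap U_n$. By Lemma \ref{lem:lambda}, its total mass is at most $C2^{-js}$, and
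$$
m(D)\le C\,2^{-j(s-t)}(\diam D)^t
$$
for every Borel set $D$. Hence $\HH^t_\infty(S\cap U_n)\ge c\,2^{j(s-t)}m(\T^d)$. By Fubini's theorem,
$$
\EE\,m(\T^d)=\int_{A_j}\frac{\mu(B(x,2^{-j}))}{p_j(x)}\,d\sigma(x)\ge\frac{\sigma(A_j)}{N_j}.
$$
Summing over $n\le N_j$, we obtain
$$
\sum_n\EE\,\HH^t_\infty(S\cap U_n)\ge c\,2^{j(s-t)}\sigma(A_j)\quad\text{for every }j.
$$
Since $\sigma$-almost every point lies in infinitely many $A_j$, we have $\sum_j\sigma(A_j)=\infty$. So the right side is unbounded in $j$, and $S$ is not $t$-summable.
\end{proof}

The next proposition gives a second sufficient condition, namely that $\sup_F\tau_\nu\ge t$ for every $\nu$. We state it in contrapositive form.

\begin{prop}\label{prop:cert}
Let the $\xi_n$ be independent, assume \eqref{eq:R}, and let $F$ be analytic. If $\HH^t(F\cap E)=0$ almost surely, then there is a probability measure $\nu$ with $\tau_\nu\le t$ everywhere on $F$.
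\end{prop}

\begin{proof}
By Theorem \ref{thm1}, $F$ is a countable union of $t$-summable sets. By \eqref{eq:mono}, we may treat each of them separately and then take a convex combination of the resulting measures. So let $S$ be $t$-summable, and put $M=\sum_n\EE\,\HH^t_\infty(S\cap U_n)$.

Let $j\ge3$. For $Q\in\DD_j$, let $Q^*$ be the open cube with the same center and side $3\cdot2^{-j}$. It contains $B(x,2^{-j})$ for every $x\in Q$. If $n\le N_{j-1}$ and $\xi_n\in Q^*$, then $Q\subset U_n$. A point lies in at most $3^d$ of the cubes $Q^*$. Hence
$$
\sum_{Q\in\DD_j}1_{Q^*}(\xi_n)\,\HH^t_\infty(S\cap Q)\le3^d\,\HH^t_\infty(S\cap U_n).
$$
Taking expectations and summing over $n\le N_{j-1}$ gives
$$
N_{j-1}\sum_{Q\in\DD_j}\mu(Q^*)\,\HH^t_\infty(S\cap Q)\le3^dM .
$$
Cover each $S\cap Q$ by balls $B(y_{Q,i},2^{-k_{Q,i}})$ with $k_{Q,i}\ge j$ and
$$
\sum_i2^{-tk_{Q,i}}\le2^t\,\HH^t_\infty(S\cap Q)+(1+N_{j-1})^{-1}.
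$$
The measures
$$
\nu_j=N_{j-1}\sum_{Q\in\DD_j}\mu(Q^*)\sum_i2^{-tk_{Q,i}}\,\delta_{y_{Q,i}}
$$
then have bounded total mass. Choose a probability measure $\nu\ge c\sum_jj^{-2}\nu_j$.

Each $x\in S$ lies in one of the chosen balls. So for every large $j$ there is $k\ge j$ with
$$
\nu(B(x,2^{-k}))\ge c\,j^{-2}N_{j-1}\,\mu(B(x,2^{-j}))\,2^{-kt}\ge c\,j^{-2}\frac{N_{j-1}}{N_j}\,p_j(x)\,2^{-kt}.
$$
By \eqref{eq:R}, the factor $cj^{-2}N_{j-1}/N_j$ is $2^{-o(j)}$. Therefore, for any exponent greater than $t$, condition \eqref{eq:tau} fails for all large $j$. Thus $\tau_\nu(x)\le t$.
\end{proof}

\subsection{Weakly dependent centers}
For dependent centers we use second moments. The scheme of approximating a fixed measure in energy comes from \cite{Pe,FJJS,EP}.

\begin{prop}\label{prop:mix}
Under the assumptions of Theorem \ref{thm3}, for every probability measure $\nu$, almost surely $\dim_H(E\cap\supp\nu)\ge\essinf_\nu\tau_\nu$.
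\end{prop}

\begin{proof}
Let $0<t<s<\essinf_\nu\tau_\nu$ and $0<\varepsilon<\min(s-t,1/\alpha)$. For a finite signed measure $\sigma$, define the Hilbert norm
$$
\|\sigma\|^2=\sum_{k\ge0}2^{kt}\sum_{Q\in\DD_k}\sigma(Q)^2 .
$$
For $\nu$-almost every $x$ we have $\nu(B(x,2^{-k}))\le2^{-ks}$ for all large $k$. Restrict $\nu$ to a compact set of positive measure on which this holds uniformly, and normalize. By \eqref{eq:mono}, we may thus assume $\|\nu\|<\infty$.

By the Borel--Cantelli lemma, for $\nu$-almost every $x$ we have $\nu(B(x,2^{-j}))\ge2^{-j(d+1)}$ for all large $j$. On $A_j$ we have $p_j(x)\ge\nu(B(x,2^{-j}))$. So $\nu$-almost every point lies in infinitely many of the sets
$$
A_j^*=A_j\cap\{p_j\ge2^{-j(d+1)}\}.
$$

\medskip
{\em Step 1. Random densities.} Let $L_j=\lceil2^{\varepsilon j}\rceil$, and let $I_j$ be the set of multiples of $L_j$ in $(N_{j-2}+L_j,\,N_{j-1}]$. Since $N_j=2^{j/\alpha}+O(1)$, we have $\#I_j\ge c\,2^{-\varepsilon j}N_j$ for large $j$. If $n\in I_i$ and $m\in I_j$ are distinct and $i\le j$, then $|n-m|\ge L_j$. Put
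$$
\chi_{j,x}(\xi)=\min\big\{1,(3-2^{j+1}\dist(x,\xi))_+\big\},\qquad P_j(x)=\#I_j\int\chi_{j,x}\,d\mu .
$$
Then $P_j(x)\ge c\,2^{-\varepsilon j}p_j(x)$.

Given a large $J$, choose disjoint Borel sets $B_j\subset A_j^*$, for finitely many $j\ge J$, whose union $B$ has $\nu(B)\ge1-1/J$. Define
$$
f_J(x)=\sum_j\frac{1_{B_j}(x)}{P_j(x)}\sum_{n\in I_j}\chi_{j,x}(\xi_n).
$$
This function is bounded and non-negative, and $\EE f_J=1_B$. Since $r_n>2^{-j+1}$ for $n\in I_j$, it vanishes outside a compact subset of $\bigcup_{n>N_{J-2}}U_n$.

\medskip
{\em Step 2. Convergence in norm.} Let $x\in B_i$ and $y\in B_j$ with $i\le j$, and expand $\Cov(f_J(x),f_J(y))$ as a sum over $n\in I_i$ and $m\in I_j$. The quantities $\#I_i/P_i(x)$ and $\#I_j/P_j(y)$ are at most $2^{O(j)}$, by the definition of $A_i^*$ and $A_j^*$. So are the Lipschitz norms involved. By \eqref{eq:mix} with $A$ large, the terms with $n\ne m$ contribute at most $C2^{-j}$.

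Terms with $n=m$ occur only if $i=j$. They are non-positive unless $\dist(x,y)\le3\cdot2^{-j}$, and their sum is at most $1/P_j(y)$. Thus, for $x\in B_j$ and $y\in B$,
$$
\Cov(f_J(x),f_J(y))\le C2^{-J}+C\,2^{\varepsilon j}\,\frac{1_{A_j}(y)}{p_j(y)}\,1_{\{\dist(x,y)\le3\cdot2^{-j}\}} .
$$
By Lemma \ref{lem:lambda}, the points of a cube of $\DD_k$ that lie within distance $3\cdot2^{-j}$ of $x$ have $\lambda_j$-measure at most $C2^{-s\max(j,k)}$. Integrating over the pairs $x,y$ in a common cube, we get
\begin{align*}
\EE\,\|(f_J-1_B)\nu\|^2&\le C2^{-J}\|\nu\|^2+C\sum_j\nu(B_j)\,2^{\varepsilon j}\sum_{k\ge0}2^{kt-s\max(j,k)}\\
&\le C2^{-J}\|\nu\|^2+C2^{-J(s-t-\varepsilon)} .
\end{align*}
Also $\|(1-1_B)\nu\|\to0$ as $J\to\infty$, by dominated convergence. So along a deterministic subsequence of values of $J$, almost surely $\|f_J\nu-\nu\|\to0$. Fix such an outcome.

\medskip
{\em Step 3. A Cantor construction.} Call $g\ge0$ a step function if it is constant on the cubes of some $\DD_k$. Multiplication by a step function is a bounded operator for $\|\cdot\|$. Hence $gf_J\nu\to g\nu$ in norm along our subsequence.

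Let $g'$ be obtained by averaging $gf_J$ with respect to $\nu$ on each cube of $\DD_k$, with $g'=0$ on $\nu$-null cubes. Since $gf_J$ is bounded and $\|\nu\|<\infty$, we have $g'\nu\to gf_J\nu$ in norm as $k\to\infty$. For large $k$, the set $\{g'>0\}$ is contained in $\{g>0\}$, and its closure is contained in $\bigcup_{n>N_{J-2}}U_n$.

Starting from $g_0=1$, we therefore obtain step functions $g_l$ with
$$
\|g_l\nu-g_{l-1}\nu\|\le2^{-l-1},\qquad\{g_l>0\}\subset\{g_{l-1}>0\},\qquad\overline{\{g_l>0\}}\subset\bigcup_{n\ge l}U_n .
$$
The measure $g_l\nu$ has norm at most $\|\nu\|+1$. Its mass is at least $1/2$, because the square of the total mass is the term $k=0$ of the squared norm. It is carried by the compact set $C_l=\supp\nu\cap\overline{\{g_l>0\}}$. If disjoint cubes $Q_i\in\DD_{k_i}$ cover $C_l$, the Cauchy--Schwarz inequality gives
$$
\frac14\le\Big(\sum_i(g_l\nu)(Q_i)\Big)^2\le\|g_l\nu\|^2\sum_i2^{-k_it}.
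$$
So $\HH^t_\infty(C_l)$ is bounded below by a positive constant. The sets $C_l$ decrease, so by compactness their intersection has positive $\HH^t_\infty$ content. This intersection is contained in $E\cap\supp\nu$.
\end{proof}

\section{Necessary conditions for $\dim_H(F\cap E)>t$}

The first condition is that, for every $\nu$, the exponent $\tau_\nu$ must reach $t$ somewhere on $F$. It uses only the law of each center.

\begin{prop}\label{prop:up}
Assume \eqref{eq:R}, and let each $\xi_n$ have law $\mu$. Let $F$ be any set and $\nu$ a probability measure with $\tau_\nu<t$ on $F$. Then almost surely $\dim_H(F\cap E)\le t$.
\end{prop}

\begin{proof}
Almost surely $E\subset\supp\mu$, so we may assume $F\subset\supp\mu$. Then for each $x\in F$ and all large $j$ there is $k=k(x,j)\ge j$ with
\begin{equation}\label{eq:viol}
\nu(B(x,2^{-k}))>p_j(x)\,2^{-kt}.
\end{equation}
Suppose first that $p_j(x)=1$ for infinitely many $j$. Then $x$ lies in infinitely many of the sets $Z_k=\{y:\nu(B(y,2^{-k}))>2^{-kt}\}$. Each $Z_k$ meets at most $C2^{kt}$ cubes of $\DD_k$, so these points form a set of dimension at most $t$.

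The remaining points form a countable union of sets $F_J$. Here $F_J$ consists of the $x\in F$ such that, for all $j\ge J$, the number $k(x,j)$ exists and $p_j(x)=N_j\mu(B(x,2^{-j}))$. By \eqref{eq:easy}, it suffices to show that $F_J$ is $t'$-summable for every $t'>t$.

Fix $j\ge J$. For $k\ge j$, let $\mathcal Q_k$ be the family of cubes $Q\in\DD_{k+2}$ that contain a point $x_Q\in F_J$ with $k(x_Q,j)=k$. These families together cover $F_J$. For fixed $k$, the balls $B(x_Q,2^{-k})$ have bounded overlap.

Let $2^{-j-2}<r_n\le2^{-j-1}$. If $U_n$ meets $Q\in\mathcal Q_k$, then $\xi_n\in B(x_Q,2^{-j})$. By \eqref{eq:viol},
\begin{align*}
\EE\,\HH^{t'}_\infty(F_J\cap U_n)&\le\sum_{k\ge j}\sum_{Q\in\mathcal Q_k}\mu(B(x_Q,2^{-j}))\,2^{-kt'}\\
&\le\frac1{N_j}\sum_{k\ge j}2^{-k(t'-t)}\sum_{Q\in\mathcal Q_k}\nu(B(x_Q,2^{-k}))\le\frac{C\,2^{-j(t'-t)}}{N_j}.
\end{align*}
There are at most $N_{j+2}$ such indices $n$. By \eqref{eq:R}, the series $\sum_j2^{-j(t'-t)}N_{j+2}/N_j$ converges.
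\end{proof}

The second condition is the existence of a deterministic measure with large exponent. We obtain it by averaging a measurable selection of random measures. Measurable selection was used for the covering problem in \cite{AM}.

\begin{prop}\label{prop:avg}
Let the $\xi_n$ be independent, assume \eqref{eq:R}, and let $F$ be analytic. If almost surely $\dim_H(F\cap E)>t>0$, then there is a probability measure $\nu$ with $\supp\nu\subset F$ and $\tau_\nu\ge t$ $\nu$-almost everywhere.
\end{prop}

\begin{proof}
By Theorem \ref{thm1} the dimension is almost surely constant. Choose $t'$ strictly between $t$ and this constant. Work on $\Omega=(\T^d)^\N$, and consider the pairs $(\omega,m)$ in which $m$ is a probability measure with
$$
m(F)=m(E(\omega))=1,\qquad\sup_{x,\rho}\rho^{-t'}m(B(x,\rho))<\infty .
$$
The condition $m(F)=1$ is analytic \cite[Theorem 29.26]{Ke} and the other conditions are Borel, so these pairs form an analytic set. By \eqref{eq:frost}, its projection to $\Omega$ has full probability.

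The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} states that an analytic subset of a product of Polish spaces has a universally measurable selection on its projection. Let $\omega\mapsto m_\omega$ be such a selection, and put $\nu_0=\EE\,m_\omega$. Then $\nu_0(F)=1$.

Let $Z=\{\tau_{\nu_0}<t\}$, a deterministic Borel set. By Proposition \ref{prop:up}, almost surely $\dim_H(Z\cap E)\le t<t'$. Hence $m_\omega(Z)=m_\omega(Z\cap E(\omega))=0$ almost surely, and so $\nu_0(Z)=0$. Let $\nu$ be the normalized restriction of $\nu_0$ to a compact subset of $F$ of positive measure. By \eqref{eq:mono}, it has the required property.
\end{proof}

\section{Proofs of Theorems \ref{thm2}, \ref{thm3} and Corollaries \ref{cor1}, \ref{cor2}}

\subsection{Proof of Theorem \ref{thm2}}
Let $D$ be the almost sure value of $\dim_H(F\cap E)$, which exists by Theorem \ref{thm1}. Let $D_-$ and $D_+$ be the supremum and the infimum in \eqref{eq:minmax}. Proposition \ref{prop:low} gives $D\ge D_-$, and Proposition \ref{prop:avg} gives $D\le D_-$. Proposition \ref{prop:up} gives $D\le D_+$, and Proposition \ref{prop:cert} gives $D\ge D_+$. \qed

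\subsection{Proof of Theorem \ref{thm3}}
The numbers $D_-$ and $D_+$ depend only on $\mu$, the radii and $F$. They are equal by Theorem \ref{thm2}. Apply Propositions \ref{prop:mix} and \ref{prop:up} to sequences of measures approaching the supremum and the infimum. This gives $D_-\le\dim_H(F\cap E)\le D_+$ almost surely. \qed

\subsection{Proof of Corollary \ref{cor1}}
If the series converges, then $\T^d$ is $h$-summable and $\HH^h(E)=0$ almost surely. Suppose that it diverges. We claim that every $h$-summable set $S\subset V$ is Lebesgue null.

Suppose not, and let $\tilde S\subset V$ be a Borel hull of $S$ for Lebesgue measure. By continuity of translations in $L^1$, there is $c>0$ such that
$$
P(\xi_n+y\in\tilde S)\ge\int_{\tilde S-y}f\ge c\quad\text{for all }y\text{ close to }0 .
$$
Let $m_n$ be the measure given by \eqref{eq:frost} for $A_n$. After convolution with a narrow bump function, it is absolutely continuous, is still supported in $A_n$, and still satisfies \eqref{eq:frost}. Its outer measure of $S-\xi_n$ then equals $m_n(\tilde S-\xi_n)$. So, for large $n$,
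\begin{align*}
\EE\,\HH^h_\infty(S\cap U_n)&\ge\EE\,m_n(\tilde S-\xi_n)\\
&=\int P(\xi_n+y\in\tilde S)\,dm_n(y)\ge c\,c_d\,\HH^h_\infty(A_n).
\end{align*}
This contradicts summability and proves the claim.

By Theorem \ref{thm1}, almost surely $\HH^h(V\cap E)=\HH^h(V\setminus S)$ for some Lebesgue null set $S$. If $\liminf_{r\to0}h(r)/r^d=\infty$, every set of positive Lebesgue measure has infinite $\HH^h$ measure. Otherwise $\HH^h$ is a finite multiple of Lebesgue measure. In both cases $\HH^h(V\setminus S)=\HH^h(V)$. \qed

\subsection{Proof of Corollary \ref{cor2}}
Uniformly on $F$ we have $p_j(x)=2^{-(b_j-j/\alpha)_++o(j)}$. Since $k\ge j$ in \eqref{eq:tau}, the errors $o(j)$ and $o(k)$ do not affect the supremum defining $\tau_\nu$. So $\tau_\nu$ is constant on $F$ and equals the stated value. Use this $\nu$ on both sides of \eqref{eq:minmax}. \qed

\subsection{Comparison with the Ekstr\"om--Persson value}\label{sec:example}
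Let $r_n=n^{-\alpha}$. Theorem \ref{thm2} shows why \eqref{eq:EP} is a lower bound, as proved in \cite{JMS}. Let $u$ be positive and smaller than the dimension of $\{\underline{\dim}_{\rm loc}\,\mu\le s\}$. By \eqref{eq:frost}, this set supports a probability measure $\nu$ with $\nu(B(x,\rho))\le C\rho^u$. At each point of its support and for each $\varepsilon>0$, we have $p_j(x)\ge c\,2^{-j(s+\varepsilon-1/\alpha)_+}$ for infinitely many $j$. Hence $\tau_\nu\ge u-(s-1/\alpha)_+$ there. This test measure has the same exponent at all scales. Definition \ref{def:tau} asks for extra room only at the scales just below $2^{-j}$, and that can be a weaker requirement.

Here is an example. Let $\Lambda=\N\cap\bigcup_{i\ge0}(4^i,2\cdot4^i]$. Let $F\subset\T$ be the set of numbers with a binary expansion whose digits vanish outside $\Lambda$, and let $\nu$ be its natural measure. Then $a_k=\#(\Lambda\cap[1,k])$, $\dim_HF=1/3$ and $\dim_PF=2/3$.

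Take $\mu$ to be Lebesgue measure, so that $b_k=k$, and suppose $\beta=1-1/\alpha\in(0,2/3)$. For $k=u4^i$ we have $a_k=(\min(u,2)-\frac23)4^i+O(1)$ when $1\le u\le4$. For $j=u4^i$ with $1\le u\le2$, the infimum in Corollary \ref{cor2} is attained, up to $o(1)$, at $k=j$ or at $k=4^{i+1}$. It equals
$$
\min\Big\{1-\beta-\frac2{3u},\ \frac13-\frac{\beta u}4\Big\}+o(1).
$$
Values $2\le u\le4$ give no more than $u=2$. The maximum over $u$ occurs where the two terms agree. Therefore almost surely
\begin{equation}\label{eq:ex}
\dim_H(F\cap E)=\frac{4-3\beta-\sqrt{9\beta^2-6\beta+4}}6 .
\end{equation}
This lies strictly between $(\dim_HF-\beta)_+$ and $\min(\dim_HF,\dim_PF-\beta)$.

The same value occurs as the dimension of a whole covered set. Let $F_j$ be the set of truncations to $j$ digits of the admissible expansions. On $\T^2$ consider the probability measure
$$
\mu=c\sum_{j\ge2}j^{-2}2^{-j}\sum_{y\in F_j}\delta_{(y,2^{-j})}.
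$$
Its support is the union of $F\times\{0\}$ and a countable set. Since $a_k-a_j\le k-j$ for $k\ge j$, we have $\mu(B(x,2^{-j}))=2^{-j+o(j)}$ uniformly on $F\times\{0\}$. By Corollary \ref{cor2}, $\dim_HE$ is given by \eqref{eq:ex}. The value \eqref{eq:EP} is $(1/3-\beta)_+$, which is strictly smaller.

\end{document}
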